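\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,theorem,latexsym}
\usepackage[english]{babel}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof}. }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{The weak Pleijel theorem controlled by\\ the area and the inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a domain with finite area $|\Omega|$ and inradius $\rho$. We prove that every Courant-sharp Dirichlet eigenvalue of $\Omega$ is at most $C\rho^{-2}\ln(|\Omega|/\rho^2)$, where $C$ is an absolute constant. No information on the boundary is needed. This follows from a more precise estimate which also contains, up to the constants, the planar bounds of B\'erard--Helffer and of van den Berg--Gittins. We show that the logarithm is optimal, and that in dimension $d\ge3$ there is no bound at all in terms of the volume and the inradius.
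\end{abstract}\medskip

\noindent Keywords: Dirichlet Laplacian, Nodal domains, Courant-sharp eigenvalues, Pleijel theorem, Inradius.

\section{Introduction and main results}\label{S-intro}

Let $\Omega\subset\R^d$, $d\ge2$, be a domain (a connected open set) with finite measure $|\Omega|$. We write $H(\Omega)$ for its Dirichlet Laplacian, and $\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$ for the eigenvalues, repeated according to multiplicity. The \emph{nodal domains} of an eigenfunction $u$ are the components of $\{u\ne0\}$. By Courant's theorem, an eigenfunction for $\lambda_k(\Omega)$ has at most $k$ of them. When some eigenfunction has exactly $k$, one says that $\lambda_k(\Omega)$ is \emph{Courant-sharp}.\medskip

Pleijel \cite[1956]{Pl} showed that, asymptotically, Courant's bound can be multiplied by $\gamma(2)=4/{\bf j}^2<1$ in the plane, ${\bf j}$ being the first positive zero of the Bessel function $J_0$. The same holds in any dimension with a constant $\gamma(d)<1$, see \cite{BeMe}. In particular, only finitely many eigenvalues are Courant-sharp. This is the weak Pleijel theorem.

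B\'erard and Helffer \cite[2016]{BH} made it quantitative. They bounded the Courant-sharp eigenvalues of a $C^2$ planar domain by means of the area, the perimeter, the curvature and the cut-distance to the boundary. They also proved that, for bounded planar domains,
\begin{equation}\label{E-BH}
|\Omega|\,\lambda_k(\Omega)\le C\,\frac{D(\Omega)^4}{|\Omega|^2}\,,\qquad
D(\Omega)=\sup_{\varepsilon>0}\frac{|\Omega^b_\varepsilon|}{\varepsilon}\,,
\end{equation}
where $\Omega_\varepsilon^b=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}$. The best general result we know of is due to van den Berg and Gittins \cite[Theorem 1]{BG}.

\begin{theorem}[\cite{BG}]\label{T-BG}
Let $\varepsilon(\Omega)=\inf\{\varepsilon:|\Omega^b_\varepsilon|\ge\frac12(1-\gamma(d))|\Omega|\}$. Any Courant-sharp eigenvalue satisfies $\lambda_k(\Omega)\le C_d\,\varepsilon(\Omega)^{-2}$, with an explicit constant $C_d$.
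\end{theorem}

We refer to \cite{GL,BeCM} for the Neumann and Robin problems. The above bounds come from a comparison of the Faber-Krahn inequality with Weyl's law on the whole of $\Omega$. They exclude an eigenvalue only when \emph{most} of $\Omega$ lies many wavelengths away from the boundary. The aim of this paper is to decide whether a small part of $\Omega$, for instance one ball, is enough. Let $\rho(\Omega)$ be the inradius, and let $\Omega_r$ be the union of the open balls of radius $r$ contained in $\Omega$.

\begin{theorem}\label{T-main}
There is an absolute constant $C$ such that, for any domain $\Omega\subset\R^2$ with finite area, any Courant-sharp eigenvalue satisfies
\begin{equation}\label{E-main}
\lambda_k(\Omega)\le \frac{C}{r^2}\,\ln\frac{2|\Omega|}{|\Omega_r|}\qquad\text{for all }0<r<\rho(\Omega)\,.
\end{equation}
\end{theorem}

For $r<\varepsilon(\Omega)$ we have $|\Omega_r|\ge|\Omega|/2$. Up to the constant, we thus recover Theorem~\ref{T-BG} in the plane, and hence \eqref{E-BH}. At the other extreme, we can use $|\Omega_r|\ge\pi r^2$ and let $r$ tend to $\rho(\Omega)$. Together with the Faber-Krahn inequality on each nodal domain, this gives the following bound.

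\begin{corollary}\label{C-main}
Let $\Omega\subset\R^2$ be a domain with finite area, and $A(\Omega)=|\Omega|/\rho(\Omega)^2$. Any Courant-sharp eigenvalue satisfies
\[
\pi{\bf j}^2\,k\le|\Omega|\,\lambda_k(\Omega)\le C\,A(\Omega)\ln A(\Omega)\,.
\]
\end{corollary}

One would like to remove the logarithm, that is, to prove that $\lambda_k(\Omega)\le C\rho(\Omega)^{-2}$, and to extend the result to all dimensions. Neither is possible.

\begin{theorem}\label{T-sharp}
(i) There are a constant $c>0$ and a sequence of bounded $C^\infty$ domains $\Omega\subset\R^2$, along which $A(\Omega)\to\infty$, each having a Courant-sharp eigenvalue $\lambda_k(\Omega)$ with
\[
k\ge c\,A(\Omega)\ln A(\Omega)\,.
\]
(ii) Let $d\ge3$. There are a constant $C_d$ and bounded $C^\infty$ domains in $\R^d$ which contain the unit ball, have volume at most $C_d$, and have arbitrarily large Courant-sharp eigenvalues.
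\end{theorem}

\noindent\textbf{Remarks}. (i) By Theorem~\ref{T-sharp}, Corollary~\ref{C-main} has the optimal order both for the eigenvalue and for its index. (ii) We do not compute $C$, and we claim no numerical improvement for simple shapes such as the disk. (iii) The planar domains in Theorem~\ref{T-sharp} have many holes. We do not know whether the logarithm is needed for simply connected domains.\medskip

\noindent{\bf Organization of the paper.}\\
In Section~\ref{S-loc}, we localize Pleijel's argument to a family of disks. In Section~\ref{S-area}, we deduce a lower bound on $|\Omega|$, and we prove Theorem~\ref{T-main}. Section~\ref{S-ex} contains the proof of Theorem~\ref{T-sharp}, and two particular cases of Corollary~\ref{C-main}.

\section{A local form of Pleijel's argument}\label{S-loc}

In this section and in the next one, $d=2$, and $c,C$ are positive absolute constants which may change from line to line. After a dilation, we assume that $\lambda_k(\Omega)=1$. Let $u$ be an associated eigenfunction with nodal domains $D_1,\dots,D_k$. Define
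\[
L=-\Delta-1\,,\qquad Q(f,g)=\int(\nabla f\cdot\nabla g-fg)\,,\qquad Q(f)=Q(f,f)\,,
\]
\[
V=\operatorname{span}\{u\one_{D_1},\dots,u\one_{D_k}\}\,,\qquad
\|Lv\|_*=\sup_{0\ne f\in H^1_0(\Omega)}\frac{|Q(v,f)|}{\|f\|_{H^1}}\,.
\]

The idea is as follows. A large disk in $\Omega$ has more eigenvalues below $1$ than it has room for nodal domains. This is not a contradiction, because many thin nodal domains may enter the disk from outside. It does force $V$ to contain many functions which almost solve $Lv=0$. In Section~\ref{S-area}, we show that these functions need a very large area.

\subsection{Preliminaries}

We use the standard fact that if $f\in H_0^1(\Omega)\cap C(\Omega)$, and if $G$ is a union of components of $\{f\ne0\}$, then $f\one_G\in H^1_0(G)$. Thus $V\subset H^1_0(\Omega)$. Testing the equation on each nodal domain, we get, for $v\in V$ and $\chi$ bounded and Lipschitz,
\begin{equation}\label{E-cacc}
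Q(\chi v)=\int|\nabla\chi|^2v^2\,,\qquad\text{in particular }Q(v)=0\,.
\end{equation}
The function $e^t|v(x)|$ is subharmonic in $\Omega\times\R$. Hence,
\begin{equation}\label{E-mean}
|v(x)|\le Cr^{-2}\int_{B(x,r)}|v|\qquad\text{if }r\le1\text{ and }B(x,r)\subset\Omega\,.
\end{equation}

We recall the Carleman--Tsuji estimate \cite[Theorem III.67]{Ts}. Let $f\ge0$ be continuous and subharmonic in $B(x,r)$. Let $\ell_f(t)$ be the length of $\{f>0\}\cap\partial B(x,t)$, with the convention that $\ell_f(t)=\infty$ if $f>0$ on the whole circle. Then, for $0\le s<r/4$,
\begin{equation}\label{E-CT}
\max_{|z-x|\le s}f(z)\le C\exp\Big(-\pi\int_{2s}^{r/2}\frac{dt}{\ell_f(t)}\Big)\sup_{B(x,r)}f\,.
\end{equation}
It follows that
\begin{equation}\label{E-gauss}
|\{f>0\}|\le a\quad\Longrightarrow\quad f(x)\le Ce^{-cr^2/a}\sup_{B(x,r)}f\,.
\end{equation}
Indeed, we may assume that $r^2\ge6a$, and then $\ell_f(t)\le8a/r$ on at least half of the interval $(r/4,r/2)$.\medskip

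The number $16$ in the next lemma is chosen because $4\pi<16<\pi{\bf j}^2$.

\begin{lemma}\label{L-small}
Let $v\in V$.\\
(a) Let $\Sigma\subset\Omega$ be compact and non-empty, and let $G$ be a component of $\{u\neq0\}\setminus\Sigma$ with $|G|\le16$. Then $\sup_G|v|\le C\max_\Sigma|v|$.\\
(b) Let $B\subset\Omega$ be a disk, and $D$ a nodal domain with $|D\cap B|\le16$. There is a continuous subharmonic function $g$ in $B$ such that $c|v|^9\one_D\le g\le|v|^9\one_D$.
\end{lemma}

\begin{proof}
Let $G$ be any open set with $|G|\le16$. By the Faber-Krahn inequality, $\lambda_1(G)\ge\pi{\bf j}^2/16>9/8$. Therefore $\varphi=\frac98(H(G)-\frac98)^{-1}1$ is non-negative, and $\|\varphi\|_{L^2}\le C$. Extend $\varphi$ by zero, and let $\psi=1+\varphi$. Then $\Delta\psi=-\frac98\psi$ in $G$, and $\Delta\psi\ge-\frac98\psi$ in $\R^2$. The mean value inequality gives $1\le\psi\le C$.

For (a), let $M>\max_\Sigma|v|$. The function $f=(|v|-M)_+\one_G$ belongs to $H^1_0(G)$, and satisfies $(-\Delta-\frac98)f\le\frac98M$ in $G$. Hence $f\le M\varphi$.

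For (b), take $G=D\cap B$, and let $g=|v|^9\psi^{-8}\one_D$. Since $(a,b)\mapsto a^9b^{-8}$ is convex, $\Delta g\ge-9g+8\cdot\frac98\,g=0$ in $G$. As $g$ is continuous, non-negative, and zero in $B\setminus G$, it is subharmonic in $B$.
\end{proof}

Courant-sharpness is only used through the next lemma. It is a quantitative version of Courant's argument; see \cite{BCM} for a related description of the nodal deficiency as a Morse index.

\begin{lemma}\label{L-cs}
There is a linear map $w\mapsto v$ from $H^1_0(\Omega)$ to $V$ such that
\[
2Q(v,w)\le Q(w)\qquad\text{and}\qquad\|Lv\|_*\le\sqrt2\,\|w\|_{L^2}\,.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $H(\Omega)$ for the eigenvalues less than $1$. Its rank is at most $k-1$. If $v\in V$ and $\Pi v=0$, then $Q(v)=0$ implies that $Lv=0$. By analyticity and connectedness, $v$ is then a multiple of $u$. Hence $\Pi(V)$ is the whole range of $\Pi$, and we can choose $v\in V$, linearly in $w$, with $\Pi v=\Pi w$. Then $0\le Q(v-w)=Q(w)-2Q(v,w)$.

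Let $a_j$ be the coefficients of $v$ in an orthonormal basis of eigenfunctions. Since $Q(v)=0$,
\[
\sum_j|\lambda_j-1|\,a_j^2=2\sum_{\lambda_j<1}(1-\lambda_j)\,a_j^2\le2\|w\|_{L^2}^2\,.
\]
We conclude by the Cauchy-Schwarz inequality, using $|\lambda_j-1|\le\lambda_j+1$.
\end{proof}

\subsection{Approximate solutions}\label{S-app}

Let $B_1,\dots,B_m$ be disjoint open disks of radius $R$, with closures in $\Omega$, and let $S=m\pi R^2$ be their total area. We assume that
\begin{equation}\label{E-gap}
\operatorname{dist}\big(1,\operatorname{spec}H(B_i)\big)\ge cR^{-3}\,.
\end{equation}
Let $N=e^{\kappa R^2}$, where $\kappa>0$ is a small absolute constant, restricted only in the proofs of Propositions~\ref{P-sel} and \ref{P-in}. Once $\kappa$ is fixed, \textbf{we assume that $R$ is larger than a suitable absolute constant}.

We write $\theta B_i$ for the concentric disk of radius $\theta R$, and $B_i'$ for the closure of $0.98B_i$. Define a weight on $\bigcup B_i$ by
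\[
\omega=0\ \text{ in }B'_i\,,\qquad\omega(z)=\frac{NR}{\operatorname{dist}(z,\partial B_i)}\ \text{ in }B_i\setminus B_i'\,.
\]
We say that $v\in V$ is \emph{admissible} if
\[
|v|\le e^\omega\ \text{ in }\textstyle\bigcup B_i\,,\qquad\text{and}\qquad\|Lv\|_*\le N^{-10}\,.
\]
A \emph{peak} of $v$ is a point at which $|v|=e^\omega$. It is an \emph{inner} peak if it lies in some $B_i'$, and an \emph{outer} peak otherwise.

\begin{proposition}\label{P-sel}
There are admissible functions $v_1,\dots,v_J$, with peaks $x_1,\dots,x_J$, such that $J\ge S/300$, and $v_l(x_j)=0$ whenever $j<l$.
\end{proposition}

\begin{proof}
Let $\phi_1,\dots,\phi_n$ be orthonormal Dirichlet eigenfunctions of the disks $0.96B_i$, each supported in one disk, corresponding to all the eigenvalues not exceeding $0.95$. By Weyl's law for the disk, $n/S$ tends to $0.95\cdot0.96^2/(4\pi)$ as $R\to\infty$, so that
\[
\Big(\frac1{16}+\frac1{150}\Big)S\le n\le S\,.
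\]
Let $\Lambda v=(Q(v,\phi_\alpha))_\alpha\in\R^n$. If $w$ is in the span of the $\phi_\alpha$, and $v$ is given by Lemma~\ref{L-cs}, then $|\Lambda v|\,\|w\|_{L^2}\ge|Q(v,w)|\ge\frac1{40}\|w\|_{L^2}^2$. These functions $v$ therefore form a space of dimension $n$, on which $\Lambda$ is injective and
\begin{equation}\label{E-Lam}
\|Lv\|_*\le C|\Lambda v|\,.
\end{equation}
At most $S/16$ nodal domains $D$ satisfy $|D\cap B_i|>16$ for some $i$. By requiring that $v$ vanish on all of them, we obtain a subspace $V_0$ of dimension at least $S/150$. Lemma~\ref{L-small}(b) and \eqref{E-gauss}, applied in disks of radius $R/100$, give
\begin{equation}\label{E-decay}
\sup_{0.97B_i}|v|\le Ce^{-cR^2}\max_{B_i'}|v|\qquad\text{for }v\in V_0\,.
\end{equation}

Let $j\le J=\lceil S/300\rceil$, and suppose that $x_1,\dots,x_{j-1}$ have been chosen. The functions in $V_0$ which vanish at these points form a space $V_j$ of dimension at least $S/300\ge n/300$. The orthogonal projection $P$ of $\R^n$ onto $\Lambda(V_j)$ has a diagonal entry $P_{\alpha\alpha}\ge1/300$. Take $v\in V_j$ such that $\Lambda v$ is the column of $P$ with index $\alpha$. Then $Q(v,\phi_\alpha)=P_{\alpha\alpha}\ge|\Lambda v|/\sqrt{300}>0$. Let $B_i$ be the disk which carries $\phi_\alpha$. By \eqref{E-Lam}, \eqref{E-cacc} and \eqref{E-decay},
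\[
\|Lv\|_*\le C\,Q(v,\phi_\alpha)\le C\|v\|_{H^1(0.96B_i)}\le CR\sup_{0.97B_i}|v|\le N^{-10}\max_{B_i'}|v|\,,
\]
provided that $\kappa$ is small. The function $|v|e^{-\omega}$ is upper semi-continuous, not identically zero, and tends to $0$ at the boundaries of the disks. It attains its maximum at some point $x_j$. We obtain $v_j$ by dividing $v$ by this maximum.
\end{proof}

\section{Lower bounds on the area and application to Courant-sharp eigenvalues}\label{S-area}

To each peak of an admissible function, we attach a region where this function dominates the admissible functions which vanish at the peak. Let $B$ be one of the disks $B_i$. Given an admissible $v$, let $h$ be the solution of $Lh=0$ in $B$ with $v-h\in H^1_0(B)$. By \eqref{E-gap},
\begin{equation}\label{E-h}
\|v-h\|_{H^1(B)}\le CR^3\|Lv\|_*\le N^{-9}\,.
\end{equation}
Similarly, $h'$ denotes the solution associated with an admissible function $v'$.

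\subsection{Inner peaks, via Carleman--Tsuji}

For a real solution of $Lh=0$, we use Dong's function \cite{Do},
\[
p_h=\big(|\nabla h|^2+\tfrac12h^2\big)^{1/2}\,,\qquad\text{which satisfies }\ \Delta\ln p_h\ge-\tfrac12\ \text{ where }p_h>0\,.
\]
Indeed, with $F=2\partial_zh$ and $q=p_h^2$, one finds $q_z=F_z\bar F$ and $q_{z\bar z}=|F_z|^2-\frac14|F|^2$, whence $(\ln q)_{z\bar z}\ge-\frac14$. Note that $h\mapsto p_h(z)$ is a semi-norm for each $z$. In this subsection, $\eta=N^{-2}$.

\begin{lemma}\label{L-rig}
Let $v,v'$ be admissible, and let $y\in0.99B$ satisfy $|v(y)|\ge e^{-N}$. Let $\theta=\arctan(v'(y)/v(y))$. Then
\[
\big|\,p_{h'}\cos\theta-p_h\,|\sin\theta|\,\big|\le N^{-6}\qquad\text{in }B(y,\eta)\,.
\]
\end{lemma}

\begin{proof}
It suffices to bound $p=p_{\tilde h}$, where $\tilde h=h'\cos\theta-h\sin\theta$. In $B(y,2)$, we have $|v|,|v'|\le e^{200N}$. By \eqref{E-h} and interior estimates, $p\le e^{CN}$ in $B(y,1)$. The function $v'\cos\theta-v\sin\theta$ vanishes on the nodal domain $D$ which contains $y$, so that
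\begin{equation}\label{E-pD}
\int_{D\cap B}p^2\le4N^{-18}\,.
\end{equation}
Let $g$ be the function given by Lemma~\ref{L-small}(b) for $v$, $D$ and the disk $B(y,1)$. Since $\sup g\le e^{CN}g(y)$, the estimate \eqref{E-CT} yields $\int_0^{1/2}dt/\ell_g(t)\le CN$. The radii $t\in(\eta,\frac12)$ for which $D\cap\partial B(y,t)$ has length at most $N^{-3}$ thus form a set of measure at most $C\eta$. By \eqref{E-pD}, the same is true of the radii for which the integral of $p^2$ over $D\cap\partial B(y,t)$ exceeds $N^{-16}$. Each of the remaining circles contains a point where $p^2\le N^{-13}$. At such a point, the function
\[
f(z)=\Big(\ln\big(N^{13/2}p(z)\big)+\tfrac18(|z-y|^2-1)\Big)_+
\]
vanishes. This function is continuous and subharmonic in $B(y,1)$, and $f\le CN$. We have shown that $\ell_f(t)\le2\pi t$ in $(\eta,\frac12)$, outside a set of measure $C\eta$. By \eqref{E-CT}, $f\le CN\eta^{1/2}=C$ in $B(y,\eta)$. Hence $p\le CN^{-13/2}\le N^{-6}$ in this disk.
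\end{proof}

\begin{proposition}\label{P-in}
Let $v$ be admissible, with an inner peak $x\in B$. There is an open set $T\subset B$ with $|T|\ge600$ such that, for any admissible $v'$,
\[
p_{h'}<2p_h\ \text{ in }T\,,\qquad\text{and}\qquad p_{h'}<\tfrac12\,p_h\ \text{ in }T\ \text{ if }v'(x)=0\,.
\]
\end{proposition}

\begin{proof}
We have $|v(x)|=1$. By \eqref{E-mean} and \eqref{E-h}, there is a point $z_0\in B(x,\eta)$ with $p_h(z_0)\ge c$. Let $T$ be the component of $\{p_h>1/N\}\cap B(z_0,R/200)$ which contains $z_0$.

Suppose that $|T|<600$. The torsion function $\tau=H(T)^{-1}1$ then satisfies $0\le\tau\le|T|/(4\pi)\le C$. The function $(\ln(Np_h)-\tau)_+\one_T$ is continuous and subharmonic in $B(z_0,R/200)$, and it is bounded by $CN$. By \eqref{E-gauss}, $\ln N-C\le CNe^{-cR^2}$. This is false if $\kappa$ is small and $R$ is large. Hence $|T|\ge600$.

We now show that the continuous function $\alpha=\arctan(p_{h'}/p_h)$ is almost constant in $T$. For $y$ and $\theta$ as in Lemma~\ref{L-rig}, we have
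\begin{equation}\label{E-angle}
\big|\alpha-|\theta|\big|\le CN^{-5}\qquad\text{in }T\cap B(y,\eta)\,.
\end{equation}
If $z\in T$, the disk $B(z,\eta/2)$ contains a point $y$ with $|v(y)|\ge e^{-N}$. Otherwise, we would have
\[
p_h(z)\le C\eta^{-2}\|h\|_{L^2(B(z,\eta/2))}\le CN^4(N^{-9}+e^{-N})<1/N\,.
\]
Cover $T$ by at most $CR^2N^4$ squares of side $\eta/4$. By \eqref{E-angle}, the oscillation of $\alpha$ on the part of $T$ in any one square is at most $CN^{-5}$. Since $\alpha(T)$ is an interval, its length is at most $CR^2/N$. Finally, we apply \eqref{E-angle} with $y=x$, at the point $z_0$, and we obtain
\[
\big|\alpha-\arctan|v'(x)|\big|\le CR^2/N\qquad\text{in }T\,.
\]
Since $|v'(x)|\le1$, both assertions follow.
\end{proof}

\subsection{Outer peaks, via Wiman--Valiron}

Near an outer peak, $v$ looks like $e^s\cos t$ over many periods. The proof adapts Macintyre's approach \cite{Mac} to the Wiman--Valiron theory of entire functions. The topology of the plane then turns these oscillations into area.

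\begin{proposition}\label{P-out}
There is an absolute constant $C_0$ with the following property. Let $v$ be admissible, with an outer peak $x$. There is an open set $G\subset\{v\ne0\}$ with $|G|\ge N^{1/4}$ such that, for any admissible $v'$,
\[
|v'|\le C_0|v|\ \text{ in }G\,,\qquad\text{and}\qquad|v'|<C_0^{-1}|v|\ \text{ in }G\ \text{ if }v'(x)=0\,.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the local model.} We may assume that $x\in B=B(0,R)\subset\mathbb C$, and that $x>0$. Let
\[
\delta=R-x\,,\qquad b=\omega(x)^{1/4}\ge N^{1/4}\,,\qquad\nu=\frac{b^4}{\delta}=\frac{b^8}{NR}\,.
\]
Then $b^2\le\nu\le b^8$. We use the variable $\zeta=s+it=\nu(z-x)$. The Hessian of $NR/(R-|z|)$ is $O(b^4\delta^{-2})$ in $B(x,\delta/2)$, and therefore $\omega(z)\le b^4+s+C$ for $|\zeta|\le2b^2$. Let $\hat v(\zeta)=e^{-b^4}v(z)$, and define $\hat h,\hat v',\hat h'$ likewise. In the disk $|\zeta|<2b^2$,
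\begin{equation}\label{E-hat}
|\hat v|\le Ce^s\,,\qquad\|\hat v-\hat h\|_{H^1}\le\nu e^{-b^4}\le e^{-b^3}\,,\qquad\Delta\hat h=-\nu^{-2}\hat h\,.
\end{equation}
Interior estimates give $|\hat h|+|\nabla\hat h|\le Ce^s$ for $|\zeta|\le b^2$. In this disk, the function $F=2e^{-\zeta}\partial_\zeta\hat h$ satisfies $|F|\le C$ and $|\partial_{\bar\zeta}F|\le Cb^{-4}$. Subtracting the Cauchy transform of $\partial_{\bar\zeta}F$, we see that $F$ differs by $O(b^{-2})$ from a holomorphic function bounded by $C$. With $a=F(0)$, it follows that $|F-a|\le C/b$ for $|\zeta|\le2b$. This means that $|\nabla(\hat h-\re(ae^\zeta))|\le Ce^s/b$. Integrating horizontally from $s=-b$, we obtain
\begin{equation}\label{E-model}
|\hat h-\re(ae^\zeta)|\le C/b\qquad\text{for }-b\le s\le1\,,\ |t|\le b\,.
\end{equation}
By \eqref{E-mean}, \eqref{E-hat} and \eqref{E-model},
\begin{equation}\label{E-axis}
|\hat v(it)|\le C|a|+C/b\qquad\text{for }|t|\le b-1\,.
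\end{equation}
So far we have only used that $v$ is admissible. Hence \eqref{E-hat}--\eqref{E-axis} also hold for $v'$, with some number $a'$ in place of $a$.

Since $|\hat v(0)|=1$, we have $|a|\ge c$. Let $D$ be the nodal domain which contains $x$. By \eqref{E-mean}, applied to $v\one_D$, this domain occupies a part of area at least $c$ of the disk $|\zeta|<1$. If $v'(x)=0$, then $\hat v'$ vanishes on this part, on which the $L^2$ norm of $\re(a'e^\zeta)$ is thus at most $C/b$. On the other hand, the subset of the unit disk where $|\re(a'e^\zeta)|<\varepsilon|a'|$ has area $O(\varepsilon)$. Consequently,
\begin{equation}\label{E-aprime}
v'(x)=0\quad\Longrightarrow\quad|a'|\le C/b\,.
\end{equation}

\emph{Step 2: the area.} Let $s_0\ge1$ be an absolute constant, to be chosen below. The function $t\mapsto\re(ae^{it})$ has $n\ge b/2$ consecutive extrema in $[-b+2,b-2]$. By \eqref{E-hat}, Fubini's theorem and the one-dimensional Sobolev inequality, we can choose $t_1<\dots<t_n$, within $\pi/4$ of these extrema, so that $|\hat v-\hat h|\le Ce^{-b^3}$ on each segment $I_j=(-s_0,0]\times\{t_j\}$. By \eqref{E-model}, $\hat v$ does not vanish on $I_j$, its sign alternates with $j$, and $|\hat v(it_j)|\ge c$.

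We now view these segments, and $\Sigma=\{-s_0\}\times[-b,b]$, as subsets of $\Omega$. Let $G_j$ be the component of $\{u\ne0\}\setminus\Sigma$ which contains $I_j$. On $\Sigma$, we have $|\hat v|\le Ce^{-s_0}$. If $s_0$ is large enough, Lemma~\ref{L-small}(a) shows that $|G_j|>16$ for all $j$.

We claim that at least $n/2$ of the sets $G_j$ are distinct. First, $G_j\neq G_{j+1}$ because of the signs. Next, suppose that $j<l<j'<l'$, $G_j=G_{j'}$ and $G_l=G_{l'}$. There is a simple polygonal arc in $G_j$ which leaves $\Sigma$ along $I_j$ and returns to it along $I_{j'}$. Together with a piece of $\Sigma$, it forms a Jordan curve. The points just to the left and just to the right of $\Sigma$ at height $t_l$ lie on different sides of this curve. The former can be joined to the beginning of $I_{l'}$ without meeting the curve, by following the left side of $\Sigma$. Hence $G_l$ meets both sides of the curve. It must meet the arc, so that $G_l=G_j$. Now, a word in $q$ letters with no two equal neighbours, and no subsequence $XYXY$ with $X\ne Y$, has length at most $2q-1$. (This is the elementary Davenport--Schinzel bound. Split the word at the occurrences of its first letter, and use induction.) The claim follows.

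The set $G=\bigcup G_j$ thus has area at least $8n\ge N^{1/4}$. In $G_j$, the ratio $v'/v$ is the constant $\hat v'(it_j)/\hat v(it_j)$. It is bounded by \eqref{E-hat}. If $v'(x)=0$, it is $O(1/b)$ by \eqref{E-axis} and \eqref{E-aprime}.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}

Consider the functions $v_1,\dots,v_J$ of Proposition~\ref{P-sel}, and let $j<l$, so that $v_l(x_j)=0$. Suppose that $x_j$ and $x_l$ are inner peaks in the same disk. The corresponding sets of Proposition~\ref{P-in} are disjoint, because $p_{h_l}<\frac12p_{h_j}$ in the first one, and $p_{h_j}<2p_{h_l}$ in the second one. There are therefore at most $S/600$ inner peaks, and at least $S/600$ outer peaks. For the same reason, the sets which Proposition~\ref{P-out} attaches to the outer peaks are pairwise disjoint. It follows that
\begin{equation}\label{E-S}
|\Omega|\ge\frac{S}{600}\,e^{\kappa R^2/4}\,.
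\end{equation}

Let $r<\rho(\Omega)$ be large, and choose a maximal family of disjoint open disks of radius $r$ in $\Omega$. If there are $m$ of them, then $|\Omega_r|\le9m\pi r^2$. The unit disk has $O(r^2)$ eigenvalues below $4r^2$. Hence some $R\in(r-1,r)$ is at distance at least $cr^{-2}$ from all their square roots. The concentric disks of radius $R$ satisfy \eqref{E-gap}, and \eqref{E-S} gives
\[
|\Omega_r|\le C\,|\Omega|\,e^{-cr^2}\,.
\]
After increasing $C$, this holds for all $r$. Undoing the dilation, we replace $r^2$ by $\lambda_k(\Omega)\,r^2$ in the exponent, and \eqref{E-main} follows.\hfill$\square$

\section{Examples and particular cases}\label{S-ex}

In this section, $d\ge2$, and the constants $c,C$ depend on $d$. We keep the notation $L$ and $Q$; the other symbols are defined anew.

\begin{proposition}\label{P-ex}
For every large $R$, there is a bounded $C^\infty$ domain $\Omega\subset\R^d$ which contains $B(0,R)$, and has a Courant-sharp eigenvalue $\lambda_k(\Omega)\in[\frac12,2]$, with
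\[
|\Omega|\le Ck\,,\qquad k\le e^{CR^2}\ \text{ if }d=2\,,\qquad k\le CR^d\ \text{ if }d\ge3\,.
\]
\end{proposition}

This implies Theorem~\ref{T-sharp}. For (ii), dilate $\Omega$ by $1/R$. For (i), we have $\ln A(\Omega)\le\ln|\Omega|\le CR^2\le C\rho(\Omega)^2$, and hence
\[
k\ge c|\Omega|=cA(\Omega)\rho(\Omega)^2\ge cA(\Omega)\ln A(\Omega)\,.
\]
Moreover, $A(\Omega)\to\infty$ as $R\to\infty$, by Corollary~\ref{C-main}.

We prove the proposition in three steps. We first construct a solution of $Lu=0$ in a large ball, with a stable nodal set. We then extend it to a Courant-sharp eigenfunction of a Schr\"odinger operator. Finally, we replace the potential by small holes.

\subsection{A solution with a stable nodal set}

The use of Runge approximation to prescribe nodal sets follows Enciso and Peralta-Salas \cite{EP}. The duality argument which makes it quantitative is in the spirit of R\"uland and Salo \cite{RS}. We write $x=(x_1,x')\in\R\times\R^{d-1}$.

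\begin{lemma}\label{L-runge}
For $R$ large, there are a solution of $Lu=0$ in $B(0,3R)$, and $n\le CR^d$ disjoint smooth graphs $\Gamma_l=\{x_1=g_l(x'),\ |x'|<R+3\}$, with the following properties.\\
(a) $0$ is a regular value of $u$. On each $\Gamma_l$, we have $u=0$ and $\partial_1u>0$.\\
(b) If $0\ne f\in H^1_0(B(0,R+2))$ and $\int_{\Gamma_l}f\,|\nabla u|=0$ for all $l$, then $Q(f)>0$.\\
(c) If $d=2$, then $u$ is a trigonometric polynomial of degree at most $e^{CR^2}$ on each circle centered at $0$.
\end{lemma}

\begin{proof}
\emph{Step 1: local solutions.} Let $K_1,\dots,K_n$ be the cubes of a grid which meet $B(0,R+2)$. The mesh is small, and depends only on $d$. Each layer of the grid contains $O(R^{d-1})$ of these cubes. We can therefore choose hyperplanes $\{x_1=\xi_l\}$ meeting $K_l$, at mutual distances at least $10\sigma$, where $\sigma=cR^{1-d}$. Let $\psi^0_l(x')$ be the characteristic function of the projection of $K_l$, and $\Lambda_lf=\int f(\xi_l,x')\psi_l^0(x')\,dx'$. If the mesh is small enough, the Poincar\'e inequality in each cube gives
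\begin{equation}\label{E-poinc}
\|f\|_{L^2}^2\le\tfrac14\|\nabla f\|^2_{L^2}+C\sum_l|\Lambda_lf|^2\qquad\text{for }f\in H^1_0(B(0,R+2))\,.
\end{equation}
Let $\tau=R^{-2d}$. Define $\psi_l$ by convolving $\psi_l^0$ with the Gaussian of variance $\tau^2$, and adding the constant $\tau$. Then
\begin{equation}\label{E-psi}
\psi_l\ge\tau\,,\qquad\|\psi_l-\psi_l^0\|_{L^2(|x'|<2R)}\le CR^{-d}\,.
\end{equation}
The Cauchy problem $Lq_l=0$, with $q_l=0$ and $\partial_1q_l=\psi_l$ on $\{x_1=\xi_l\}$, is solved by
\[
q_l(\xi_l+t,x')=\tau\sin t+\int\frac{\sinh\big(t\sqrt{|y|^2-1}\big)}{\sqrt{|y|^2-1}}\,e^{iy\cdot x'-\tau^2|y|^2/2}\,\widehat{\psi^0_l}(y)\,\frac{dy}{(2\pi)^{d-1}}\,.
\]
Its $C^2$ norm in $\{|t|\le1\}$ is at most $\exp(R^C)$.

\emph{Step 2: approximation.} Let $X$ be the union of the slabs $\{|x_1-\xi_l|\le\sigma,\ |x'|\le2R\}$, and let $Y$ be a unit ball centered at distance $20R$ from $0$. Cutting off the functions $q_l$, we obtain a smooth function $q$, supported in the $2\sigma$-neighbourhood of $X$, equal to $q_l$ in the $\sigma$-neighbourhood of the slab with index $l$, and such that $|Lq|\le\exp(R^C)$.

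Let $\Phi$ be a real radial fundamental solution of $L$. For $f\in L^2(X)$, let $w=\Phi*f$, so that $\int fq=\int w\,Lq$. At distance at least $\sigma/2$ from $X$, we have $Lw=0$ and $|w|\le R^C\|f\|_{L^2}$. Any point in the support of $Lq$ can be joined to the center of $Y$ by a path of length $O(R)$ which stays at distance at least $\sigma$ from $X$: one starts by increasing $|x'|$. Along this path, we apply $O(R/\sigma)=O(R^d)$ times the three balls inequality
\[
\sup_{B(y,\sigma/4)}|w|\le C\sup_{B(y,\sigma/8)}|w|^{\alpha}\sup_{B(y,\sigma/2)}|w|^{1-\alpha}\,,\qquad\alpha=\alpha(d)\in(0,1)\,,
\]
which is the classical one for the harmonic function $e^tw(x)$. With $P=\exp(R^C)$ and $\theta=\exp(-CR^d)$, we get
\[
\Big|\int fq\Big|\le P\,\|f\|_{L^2}^{1-\theta}\|w\|_{L^2(Y)}^\theta\le\varepsilon\|f\|_{L^2}+M\|w\|_{L^2(Y)}\,,
\]
where we choose $\varepsilon=\exp(-e^R)$ and $M=(P/\varepsilon)^{1/\theta}$. By the Hahn-Banach theorem, there are $e\in L^2(X)$ and $g\in L^2(Y)$, with norms at most $\varepsilon$ and $M$, such that $\int fq=\int fe+\int wg$ for all $f$. This means that $u=\Phi*g$ satisfies $\|u-q\|_{L^2(X)}\le\varepsilon$. Furthermore, $Lu=0$ and $|u|\le CM$ in $B(0,11R)$.

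When $d=2$, we expand $u=\sum c_jJ_{|j|}(r)e^{ij\vartheta}$. For $j\ge100R^2$ and $r\le10R$, the power series of $J_j$ shows that $j!\,(2/r)^jJ_j(r)\in[\frac34,1]$. The terms with indices $\pm j$ are then bounded by $CM2^{-j}$ in $B(0,3R)$, a disk which contains $X$. Since $\ln(M/\varepsilon)\le e^{CR^2}$, we can truncate the series at $|j|\le e^{CR^2}$, with an error at most $\varepsilon$ in $L^2(X)$.

The entire radial solution of $Lu=0$ which equals $1$ at the origin, and its $d$ first partial derivatives, have no common zero. By Sard's theorem, we can make $0$ a regular value of $u$ by adding an arbitrarily small combination of these functions. We then have (c), and $\|u-q\|_{L^2(X)}\le3\varepsilon$.

\emph{Step 3: stability.} By interior estimates, for $|x'|\le R+3$ and $|x_1-\xi_l|\le\sqrt\varepsilon$,
\[
|u(\xi_l,x')|\le R^C\varepsilon\,,\qquad|\nabla u(x)-(\psi_l(x'),0)|\le\varepsilon^{1/4}\,.
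\]
Since $\psi_l\ge\tau$, the zero set of $u$ in this region is a graph $\Gamma_l$, on which $\partial_1u>0$. On $\Gamma_l$, the surface measure multiplied by $|\nabla u|$ is $(|\nabla u|^2/\partial_1u)\,dx'=(\psi_l+O(\varepsilon^{1/4}))\,dx'$. The traces of $f$ on $\Gamma_l$ and on $\{x_1=\xi_l\}$ differ by at most $\varepsilon^{1/4}\|\nabla f\|_{L^2}$ in $L^2(dx')$. Using \eqref{E-psi}, we obtain
\[
\Big|\Lambda_lf-\int_{\Gamma_l}f\,|\nabla u|\Big|\le CR^{-d}\|f\|_{H^1}\,.
\]
For $f$ as in (b), the sum in \eqref{E-poinc} is therefore at most $CR^{-d}\|f\|^2_{H^1}$, and $Q(f)>0$ when $R$ is large.
\end{proof}

\subsection{A Schr\"odinger operator}

From now on, $R$ and $u$ are fixed, and $Z=u^{-1}(0)$. By Sard's theorem, there is an interval $[R'-4\eta,R'+4\eta]\subset(R+1,R+2)$ such that $Z$ is transversal to all the spheres centered at $0$ with radius in this interval. We write $B^t=B(0,R'+t\eta)$. In the shell $\overline{B^4}\setminus B^{-4}$, the nodal pattern is diffeomorphic to a product.

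The set $B^4\setminus Z$ has finitely many components. Each of them reaches $\partial B^4\setminus Z$, for otherwise the restriction of $u$ to it would contradict Lemma~\ref{L-runge}(b). We arrange these components into non-empty open sets $P_1,\dots,P_k$ as follows.
\begin{itemize}
\item If $d=2$, each $P_j$ is a single component. By Lemma~\ref{L-runge}(c), $k\le e^{CR^2}$.
\item If $d\ge3$, we put two components in the same $P_j$ when $u$ has the same sign in both, and they lie on the same side of every $\Gamma_l$. Then $k\le2(n+1)\le CR^d$.
\end{itemize}
We extend the $P_j$ to pairwise disjoint bounded open sets $O_j$ such that $O_j\cap B^4=P_j$, $|O_j\setminus B^4|\le C$, and the \emph{chamber} $G_j=O_j\setminus\overline{B^0}$ is connected, with $e_j:=\lambda_1(G_j)<1$. For this purpose, we use thin tubes outside $B^4$ to connect all the components of $\partial B^4\setminus Z$ adjacent to $P_j$ with one ball of a fixed, sufficiently large radius. When $d\ge3$, the tubes can be taken disjoint by general position. When $d=2$, we draw in $P_j\setminus\{0\}$ a tree joining the arcs to be connected, and we invert these disjoint trees in the circle $\partial B^4$. A diffeomorphism of the plane, equal to the identity near $\overline{B^4}$, then makes room for a disk of radius $3$ on each tree.

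Define
\[
\Omega_0=B^{-2}\cup O_1\cup\dots\cup O_k\,.
\]
This is a bounded domain, slit along $Z$ in $B^4\setminus B^{-2}$, and $|\Omega_0|\le C(R^d+k)$.

Let $\phi_j>0$ be the first eigenfunction of $G_j$. Fix a smooth convex function $F$ on $[0,\infty)$, with $F(s)=1$ for $s\le\frac12$, and $F(s)=s$ for $s\ge2$. Given a parameter $T$, let $s=T\phi_j/|u|$ in $G_j\cap B^3$. By Hopf's lemma, $s\ge2$ in $G_j\cap(B^3\setminus B^1)$ when $T$ is large. We can then define a smooth function $U$ in $\Omega_0$ by
\[
U=u\ \text{ in }\Omega_0\cap\overline{B^0}\,,\qquad U=uF(s)\ \text{ in }G_j\cap B^3\,,\qquad U=\pm T\phi_j\ \text{ in }G_j\setminus B^2\,,
\]
the sign being that of $u$ in $P_j$. A computation gives $(-\Delta+W)U=U$, where $W=0$ in $\Omega_0\cap\overline{B^0}$, $W=1-e_j$ in $G_j\setminus B^2$, and
\begin{equation}\label{E-W}
W=\frac{(1-e_j)\,sF'(s)+F''(s)|\nabla s|^2}{F(s)}\qquad\text{in }G_j\cap B^3\,.
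\end{equation}
The potential $W$ is smooth and non-negative. Let $Q_T(f,g)=Q(f,g)+\int Wfg$, with domain $H^1_0(\Omega_0)\cap L^2(W\,dx)$, in which $C_c^\infty(\Omega_0)$ is dense. The functions $U_j=U\one_{O_j}$ belong to $H^1_0(O_j)$. Testing the equation against compactly supported approximations of $U_j$ of the same sign, and using Fatou's lemma, we see that $\int WU_j^2<\infty$. Hence $Q_T$ vanishes on the space $V_T$ spanned by $U_1,\dots,U_k$.

\begin{lemma}\label{L-schr}
For $T$ large, $1$ is the $k$-th eigenvalue of the Dirichlet realization of $-\Delta+W$ in $\Omega_0$, and it is simple.
\end{lemma}

\begin{proof}
We first prove that, for $T$ large,
\begin{equation}\label{E-claim}
Q_T(f)\le0\ \text{ and }\ Q_T(f,U_j)=0\text{ for all }j\quad\Longrightarrow\quad f\in V_T\,.
\end{equation}
Suppose that there are counterexamples $f_T$, for a sequence $T\to\infty$. Adding an element of $V_T$ does not affect the assumptions. We can thus arrange that $\int_{G_j}f_T\phi_j=0$ for all $j$, and that $\|f_T\|_{L^2}=1$. Then $\int(|\nabla f_T|^2+Wf_T^2)\le1$. A subsequence converges to some $f\ne0$, weakly in $H^1_0(\Omega_0)$, strongly in $L^2$, and almost everywhere.

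Sum the relations $Q_T(f_T,U_j)=0$ over the $j$ such that $P_j\subset\{x_1>g_l(x')\}$. By Green's formula, and because $f_T$ vanishes on the slits, we get $\int_{\Gamma_l\cap B^0}f_T|\nabla u|=0$. The same relation holds for $f$.

Next, let $K$ be a compact subset of $\partial B^0\setminus Z$. By Hopf's lemma, $\partial_rs\ge c_KT$ on short outward radial segments issued from $K$. The function $s$ therefore grows from $0$ to $2$ on an initial part $I$ of each segment, of length at most $C_K/T$. By \eqref{E-W},
\[
\int_IW\,dr\ge c_KT\int_0^2\frac{F''(s)}{F(s)}\,ds\ge\tfrac12c_KT\,.
\]
Comparing the value of $f_T$ at the origin of $I$ with its mean for the measure $W\,dr$, we obtain
\[
\int_Kf_T^2\le\frac{C_K}{T}\int\big(|\nabla f_T|^2+Wf_T^2\big)\longrightarrow0\,.
\]
Thus $f$ has zero trace on $\partial B^0$, so that $f\one_{B^0}\in H^1_0(B^0)$ and $f\one_{G_j}\in H^1_0(G_j)$. Since $W\to1-e_j$ pointwise in $G_j$, Fatou's lemma gives
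\[
0\ge\liminf Q_T(f_T)\ge Q(f\one_{B^0})+\sum_j\int_{G_j}\big(|\nabla f|^2-e_jf^2\big)\,.
\]
By Lemma~\ref{L-runge}(b), and because $f$ is orthogonal to the ground state of each connected set $G_j$, every term on the right is positive unless the corresponding part of $f$ vanishes. This contradiction proves \eqref{E-claim}.

Let $\mathcal E$ be the spectral subspace of $-\Delta+W$ for the eigenvalues not exceeding $1$. Since $Q_T$ vanishes on $V_T$, we have $\dim\mathcal E\ge k$. Let $f\in\mathcal E$ satisfy $Q_T(f,U_j)=0$ for all $j$. Then $f\in V_T$ by \eqref{E-claim}. As $f$ is smooth, and $\nabla u\ne0$ on $Z$, the coefficients of $f$ agree across $Z\cap B^{-2}$. Hence $f$ is a multiple of $U$. In particular, the eigenvalue $1$ is simple. Moreover, the $k$ conditions on $f$ have rank at most $k-1$, because $\sum U_j=U$. It follows that $\dim\mathcal E=k$.
\end{proof}

\subsection{Proof of Proposition~\ref{P-ex}}

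Fix $T$ as in Lemma~\ref{L-schr}. We apply a theorem of Dal Maso and Malusa \cite{DM} to the Radon measure $W\,dx$ on $\Omega_0$. It provides open sets $\Omega^{(i)}\subset\Omega_0$ such that $H(\Omega^{(i)})^{-1}$, extended by zero, converges strongly to $(-\Delta+W)^{-1}$ in $L^2(\Omega_0)$. These sets are obtained by removing, from the cubes of a grid of mesh $1/i$ which lie inside $\Omega_0$, balls whose relative capacities are the masses of the cubes. In particular, nothing is removed from $B^{-1/4}$ when $i$ is large. Since $H^1_0(\Omega_0)$ is compactly embedded in $L^2$, the resolvents converge in norm.

We can make these sets smooth. Take a smooth positive function in $\Omega^{(i)}$ which tends to $0$ at the boundary, and equals $|u|$ in $\Omega_0\cap(B^{-1/2}\setminus B^{-3/2})$. Replace $\Omega^{(i)}$ by the set where this function exceeds a regular value $\delta_i$. If $\delta_i\to0$ fast enough, the resolvents still converge, and each compact subset of $\Omega_0\cap B^{-1/2}$ is contained in $\Omega^{(i)}$ for $i$ large.

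By Lemma~\ref{L-schr}, $\lambda_k(\Omega^{(i)})$ tends to $1$, is simple for $i$ large, and has an eigenfunction $u_i$ which tends to $U$ in $L^2$. The convergence is locally uniform in $\Omega_0\cap B^{-1/2}$. Near $\partial B^{-1}$, the set $\Omega^{(i)}$ is bounded by the uniformly smooth hypersurfaces $\{u=\pm\delta_i\}$. By boundary elliptic estimates, $\nabla u_i-\nabla u$ tends to $0$ there, uniformly up to the boundary. Recall that $\nabla u\ne0$ on $Z$. For any fixed $\delta>0$ and for $i$ large, we conclude that
\begin{equation}\label{E-sign}
u_i\,u>0\quad\text{ on }\ \Omega^{(i)}\cap\partial B^{-1}\ \text{ and on }\ \{|u|=\delta\}\cap B^{-1}\,.
\end{equation}

Choose $\delta$ so small that the components of $\{|u|<\delta\}\cap B^{-1}$ are tubular neighbourhoods of the components of $Z\cap B^{-1}$. Let $\widetilde O_j$ be the union of $O_j$ with those neighbourhoods which meet it. Consider the indices $j$ for which $U_j\ge0$. The corresponding sets $\widetilde O_j$ are pairwise disjoint, and each of them contains a point where $u_i>0$. By \eqref{E-sign}, $u_i<0$ on $\Omega^{(i)}\cap\partial\widetilde O_j$. Each of these sets therefore contains a positive nodal domain of $u_i$. The same argument applies with the opposite sign, and $u_i$ has at least $k$ nodal domains.

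Since its eigenvalue is simple, $u_i$ is supported in one component $\Omega$ of $\Omega^{(i)}$, and this component contains $B(0,R)$. As an eigenfunction of $\Omega$, it has index at most $k$. By Courant's theorem, its index and its number of nodal domains are both equal to $k$. Finally, $\lambda_k(B(0,R))\ge\lambda_k(\Omega)\ge\frac12$ implies that $k\ge cR^d$, and hence $|\Omega|\le C(R^d+k)\le Ck$.\hfill$\square$

\subsection{Particular cases}

\paragraph{\bf Combs.}~\\
Attach to one side of the unit square $n$ equally spaced rectangular teeth, of length $2$ and width $1/(2n)$. The area is $2$, and the inradius is at least $\frac12$. The quantities $D(\Omega)$ and $1/\varepsilon(\Omega)$ have order $n$. For the Courant-sharp eigenvalues, \eqref{E-BH} gives a bound of order $n^4$, and Theorem~\ref{T-BG} a bound of order $n^2$. Corollary~\ref{C-main} gives a bound which does not depend on $n$, nor on the shape of the teeth.

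\paragraph{\bf Simply connected planar domains.}~\\
For these domains, Makai's inequality \cite{Mak} reads $\lambda_1(\Omega)\ge1/(4\rho(\Omega)^2)$. By Corollary~\ref{C-main}, any Courant-sharp eigenvalue satisfies
\[
\lambda_k(\Omega)\le C\,\lambda_1(\Omega)\,\ln\big(|\Omega|\,\lambda_1(\Omega)\big)\,.
\]

\begin{thebibliography}{99}

\bibitem{BeCM} T. Beck, Y. Canzani and J. L. Marzuola. Uniform upper bounds on Courant sharp Neumann eigenvalues of chain domains. arXiv:2305.16452.

\bibitem{BH} P. B\'erard and B. Helffer. The weak Pleijel theorem with geometric control. \emph{J. Spectr. Theory} 6 (2016). arXiv:1512.07089.

\bibitem{BeMe} P. B\'erard and D. Meyer. In\'egalit\'es isop\'erim\'etriques et applications. \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 513--541.

\bibitem{BG} M. van den Berg and K. Gittins. On the number of Courant-sharp Dirichlet eigenvalues. \emph{J. Spectr. Theory} 6 (2016), 735--745.

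\bibitem{BCM} G. Berkolaiko, G. Cox and J. L. Marzuola. Nodal deficiency, spectral flow, and the Dirichlet-to-Neumann map. \emph{Lett. Math. Phys.} 109 (2019), 1611--1623.

\bibitem{DM} G. Dal Maso and A. Malusa. Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995), 99--114. arXiv:funct-an/9303004.

\bibitem{Do} R.-T. Dong. Nodal sets of eigenfunctions on Riemann surfaces. \emph{J. Differential Geom.} 36 (1992), 493--506.

\bibitem{EP} A. Enciso and D. Peralta-Salas. Submanifolds that are level sets of solutions to a second-order elliptic PDE. \emph{Adv. Math.} 249 (2013), 204--249.

\bibitem{GL} K. Gittins and C. L\'ena. Upper bounds for Courant-sharp Neumann and Robin eigenvalues. arXiv:1810.09950.

\bibitem{Mac} A. J. Macintyre. Wiman's method and the `flat regions' of integral functions. \emph{Quart. J. Math.} 9 (1938), 81--88.

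\bibitem{Mak} E. Makai. A lower estimation of the principal frequencies of simply connected membranes. \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 319--323.

\bibitem{Pl} \AA. Pleijel. Remarks on Courant's nodal line theorem. \emph{Comm. Pure Appl. Math.} 9 (1956), 543--550.

\bibitem{RS} A. R\"uland and M. Salo. Quantitative Runge approximation and inverse problems. \emph{Int. Math. Res. Not.} (2019), 6216--6234.

\bibitem{Ts} M. Tsuji. \emph{Potential Theory in Modern Function Theory}. Maruzen, Tokyo, 1959.

\end{thebibliography}

\end{document}
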